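\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\vep}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Sing}{\operatorname{Sing}}

\title{Triviality of the centralizer of Komuro-expansive flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Komuro-expansive flow on a closed connected manifold of any dimension has only constant continuous first integrals. We deduce that a $C^1$ Komuro-expansive vector field with non-zero linear part at each singularity has trivial centralizer. If the singularities are hyperbolic and the dimension is at least two, even the $C^0$-centralizer is trivial. No transitivity, shadowing or non-resonance is assumed, and a version for attracting sets is given. We also show that some condition on the singularities is necessary: there is a $C^\infty$ Komuro-expansive flow on a closed three-manifold whose $C^\infty$-centralizer is infinite dimensional and not quasi-trivial. This answers two questions of Bonomo, Rocha and Varandas in the negative.
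\end{abstract}

\maketitle

\section{Introduction}

The centralizer of a dynamical system records its symmetries, and Smale \cite{Sm} asked whether it is typically as small as it can be. For diffeomorphisms this is known in the $C^1$ topology \cite{BCW}. A simple mechanism that restricts symmetries is expansiveness: Walters \cite{Wa} showed that the centralizer of an expansive homeomorphism is discrete.

For a flow $\varphi$ the problem has two parts. One first shows that a commuting flow has the form $\psi_t(x)=\varphi_{A(x)t}(x)$, where $A$ is a continuous first integral. The centralizer is then called quasi-trivial. To conclude that it is trivial one must also show that $A$ is constant.

Much is known about the first part. Quasi-triviality was proved by Kato and Morimoto \cite{KM} for Anosov flows, and by Oka \cite{Oka} for flows that are expansive in the sense of Bowen and Walters \cite{BW}. Bonomo, Rocha and Varandas \cite{BRV} treated $C^\infty$ Komuro-expansive flows with hyperbolic non-resonant singularities. Leguil, Obata and Santiago \cite{LOS} obtained quasi-triviality for separating $C^1$ vector fields with hyperbolic singularities, and Han and Wen \cite{HW} weakened the separation hypothesis further.

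The second part has so far needed additional assumptions. Triviality is known when the stable manifolds of the singularities are dense \cite{BRV}, under transitivity or a countable spectral decomposition \cite{LOS,BFH}, under shadowing \cite{BFH}, and for $C^3$ symmetries of $C^3$ vector fields in dimension three \cite{LOS,HW}. Bakker, Fisher and Hasselblatt \cite[Section~3]{BFH} discuss what an expansive flow with a non-constant first integral would have to look like. To our knowledge such flows had not been excluded on closed manifolds of arbitrary dimension, even for smooth flows without singularities.

The first aim of this article is to exclude them (Theorem~\ref{thm:integrals}). This gives triviality of the centralizer in every dimension, under a condition on the singularities that is much weaker than hyperbolicity (Theorems~\ref{thm:main} and~\ref{thm:attr}). The proof is topological. Exchanging two backward asymptotic points defines an involution, and Smith theory then produces in each level set of a first integral a local unstable set with non-zero cohomology. The classes coming from different levels turn out to be linearly independent in a finite dimensional space.

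The second aim is to decide whether the condition on the singularities can be dropped altogether, as asked in \cite[Questions~1 and~2]{BRV}. It cannot (Theorem~\ref{thm:counter}).

Section~\ref{sec:statements} contains the definitions and the statements. First integrals are studied in Section~\ref{sec:integrals} and centralizers in Section~\ref{sec:centralizer}. The counterexample is built in Section~\ref{sec:counter}, and Section~\ref{sec:examples} discusses applications and the remaining hypotheses.

\section{Preliminaries and statement of the main results}\label{sec:statements}

\subsection{Preliminaries}

The letter $M$ denotes a compact connected manifold without boundary, with a distance $d$. Flows are continuous. A smooth structure on $M$ is needed only in statements about vector fields.

\subsubsection{Singularities and attracting sets}

We write $\Sing(\varphi)$ for the set of fixed points of a flow $\varphi$. If $\Lambda$ is a compact invariant set, $\Lambda^*=\Lambda\setminus\Sing(\varphi)$ is its set of regular points. For a singularity $\sigma\in\Lambda$ put
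\[
W^u_*(\sigma)=\{x\in\Lambda^*:\ \varphi_t(x)\to\sigma\text{ as }t\to-\infty\}.
\]
The set $\Lambda$ is \emph{attracting} if $\Lambda=\bigcap_{t\ge0}\varphi_t(\mathcal N)$ for some neighborhood $\mathcal N$ of $\Lambda$. In that case every point whose backward orbit stays in $\mathcal N$ belongs to $\Lambda$. The manifold $M$ itself is attracting.

A singularity is \emph{topologically hyperbolic} if the flow near it is topologically conjugate to a hyperbolic linear flow near the origin. Hyperbolic singularities of $C^1$ vector fields have this property, by the Hartman--Grobman theorem. A singularity $\sigma$ of a $C^\infty$ vector field $X$ has \emph{finite multiplicity} if, in the ring of $C^\infty$ germs at $\sigma$, the ideal generated by the components of $X$ contains a power of the maximal ideal.

\subsubsection{Expansiveness}

\begin{definition}[\cite{Ko}]
The flow $\varphi$ is \emph{Komuro-expansive in $\Lambda$} if to each $\vep>0$ there corresponds $\delta>0$ with the following property. If $x,y\in\Lambda$ and an increasing homeomorphism $h$ of $\R$ satisfy $d(\varphi_t(x),\varphi_{h(t)}(y))\le\delta$ for all $t$, then $\varphi_{h(t_0)}(y)\in\varphi_{[t_0-\vep,t_0+\vep]}(x)$ for some $t_0$. We call $\delta$ an \emph{expansiveness constant for $\vep$}. When $\Lambda=M$ we omit the reference to $\Lambda$.
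\end{definition}

Flows that are expansive in the sense of \cite{BW} are Komuro-expansive. Requiring the property only for $h(t)=t$ defines \emph{kinematic expansiveness}, and a flow is \emph{strong kinematic expansive} if all its time changes are kinematic expansive \cite{Ar2}.

We shall often use the following remark. If $R$ is an expansiveness constant and $\sigma\in\Lambda$ is a singularity, then $\{\sigma\}$ is the only orbit of $\Lambda$ in the closed ball $\overline B(\sigma,R)$. Hence $\Lambda$ contains finitely many singularities, and a half-orbit of $\Lambda$ contained in $\overline B(\sigma,R)$ converges to $\sigma$.

\subsubsection{Centralizers}

A \emph{first integral} is a real function that is constant on each orbit. We denote by $\cZ^0(\varphi)$ the set of flows commuting with $\varphi$. For a $C^r$ vector field $X$, $r\ge1$, we denote by $\cZ^r(X)$ the space of $C^r$ vector fields $Y$ with $[X,Y]=0$. The centralizer is \emph{trivial} if it consists of the flows $(\varphi_{ct})_t$, respectively the vector fields $cX$, with $c\in\R$. It is \emph{quasi-trivial} if the same holds with continuous first integrals on $M$ in place of the constants $c$.

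\subsection{Statement of the main results}

\subsubsection{Trivial centralizers}

\begin{theorem}\label{thm:main}
Let $\varphi$ be a Komuro-expansive flow on $M$.
\begin{enumerate}
\item If $\varphi$ is generated by a $C^1$ vector field $X$ and $DX(\sigma)\ne0$ at every singularity, then $\cZ^1(X)$ is trivial.
\item If $\varphi$ is generated by a $C^\infty$ vector field $X$ and every singularity has non-zero linear part or finite multiplicity, then $\cZ^\infty(X)$ is trivial.
\item If $\dim M\ge2$ and every singularity is topologically hyperbolic, then $\cZ^0(\varphi)$ is trivial. Moreover, every homeomorphism that commutes with $\varphi$ and is sufficiently $C^0$-close to the identity equals $\varphi_c$ for some $c\in\R$.
\end{enumerate}
\end{theorem}

Let us compare this with earlier work. For $\Lambda=M$, the main theorem of \cite{BRV} gives quasi-triviality for $C^\infty$ flows with hyperbolic non-resonant singularities. Item (1) gives triviality, in class $C^1$, and allows even nilpotent linear parts. For Komuro-expansive flows it extends \cite[Theorem~F]{LOS} from dimension three and class $C^3$ to all dimensions and class $C^1$. Item (3) applies in particular to flows without singularities. So on manifolds it upgrades Oka's theorem to triviality, and it removes the shadowing hypothesis from the discreteness theorem of \cite{BFH} for expansive flows.

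There is also a version for attracting sets.

\begin{theorem}\label{thm:attr}
Let $X$ be a $C^1$ vector field whose flow $\varphi$ is Komuro-expansive in an attracting set $\Lambda$, and assume that the singularities in $\Lambda$ are hyperbolic. Let $Y$ be a $C^1$ vector field whose flow preserves $\Lambda$ and commutes with $\varphi$ on $\Lambda$. Then $Y$ is a constant multiple of $X$ on each connected component of $\Lambda^*$.
\end{theorem}

The constants may differ from one component to another, even if $\Lambda$ is connected (Example~\ref{ex:eight}).

\subsubsection{First integrals}

Both theorems rest on the next one, in which nothing is assumed about the singularities.

\begin{theorem}\label{thm:integrals}
Let $\varphi$ be Komuro-expansive in an attracting set $\Lambda\subset M$, and let $A:\Lambda^*\to\R$ be a continuous first integral. Then the set
\[
A(\Lambda^*)\setminus\bigcup_{\sigma\in\Lambda\cap\Sing(\varphi)}A(W^u_*(\sigma))
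\]
is at most countable. In particular, if $\Lambda$ is connected, then every continuous first integral defined on all of $\Lambda$ is constant.
\end{theorem}

The statement fails for connected hyperbolic sets that are not attracting (Example~\ref{ex:sturm}). Since the suspension of an expansive homeomorphism is expansive \cite[Theorem~6]{BW}, we also obtain the following.

\begin{corollary}
Every continuous real function invariant under an expansive homeomorphism of $M$ is constant.
\end{corollary}

\subsubsection{Degenerate singularities}

Questions~1 and~2 of \cite{BRV} ask whether the centralizer is trivial for Komuro-expansive flows with isolated non-hyperbolic singularities, and for strong kinematic expansive flows with singularities. Both answers are negative.

\begin{theorem}\label{thm:counter}
Let $\Sigma$ be the closed orientable surface of genus two. There is a $C^\infty$ vector field $X$ on $\Sigma\times\mathbb S^1$, with exactly four singularities, such that:
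\begin{enumerate}
\item every flow with the same oriented orbits as $X$ is Komuro-expansive, so the flow of $X$ is Komuro-expansive and strong kinematic expansive;
\item $\cZ^\infty(X)$ is infinite dimensional and is not quasi-trivial.
\end{enumerate}
\end{theorem}

Thus Theorem~\ref{thm:main} becomes false if the hypotheses on the singularities are deleted. The example also shows that the reparameterization in the quasi-triviality statement of \cite{BFH} (we refer to the arXiv version) need not be continuous at the fixed points.

\section{First integrals of expansive flows}\label{sec:integrals}

Here we prove Theorem~\ref{thm:integrals}. In the whole section $\varphi$ is Komuro-expansive in an attracting set $\Lambda$, and $A:\Lambda^*\to\R$ is a continuous first integral. We first define a flow on pairs of nearby points, for which the diagonal is isolated, and use it to rule out certain stable points (Lemma~\ref{lem:stable}). Next we find in each level of $A$ a cohomology class that survives backward iteration (Lemma~\ref{lem:smith}), and we extend it to a cross-section (Lemma~\ref{lem:extend}). Counting these classes shows that $A$ takes finitely many values away from the singularities (Proposition~\ref{prop:finite}).

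Several ingredients are classical. Cross-sections are built by averaging, following Whitney \cite{Wh}. The diagonal of an expansive system is treated as an isolated invariant set in \cite{Le,Ar3}. Lemma~\ref{lem:stable} adapts an argument of Lewowicz \cite{Le}; see also Hiraide \cite{Hi}. The space $W$ in Lemma~\ref{lem:smith} is the unstable set with the intrinsic topology of Robbin and Salamon \cite{RS}, and equivariant methods were combined with the Conley index by Floer \cite{Fl}. No result of Conley index theory is needed below.

\subsection{A symmetric flow on pairs of points}\label{sec:pairs}

Let $K\subset\Lambda^*$ be compact, not necessarily invariant. If $g\in C^0(M)$ and $\beta\in C_c^\infty(\R)$, the function $x\mapsto\int\beta(t)g(\varphi_t(x))\,dt$ has continuous derivatives of all orders along the flow. At a given regular point its first derivative is non-zero for suitable $g$ and $\beta$. Finitely many such functions give a map $e$ from $M$ to a Euclidean space whose derivative $\dot e$ along the flow satisfies $\|\dot e\|\ge1$ on $K$. Define
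\[
\tau(x,y)=\langle e(y)-e(x),\,\dot e(x)+\dot e(y)\rangle=-\tau(y,x),
\]
and let $\partial_1,\partial_2$ be the derivatives along the flow in the two variables. We have $\partial_2\tau(x,x)=-\partial_1\tau(x,x)=2\|\dot e(x)\|^2$. So the open set
\[
O=\{\partial_1\tau<-1,\ \partial_2\tau>1\}\subset M\times M
\]
contains $(x,x)$ for all $x\in K$. Both $O$ and $S=O\cap\{\tau=0\}$ are invariant under the flip $\iota(x,y)=(y,x)$.

For $(x,y)\in S$ let $h$ be the maximal solution of
\[
h'(t)=-\frac{\partial_1\tau}{\partial_2\tau}\big(\varphi_t(x),\varphi_{h(t)}(y)\big),\qquad h(0)=0,
\]
along which the pair stays in $O$. Then $F_t(x,y)=(\varphi_t(x),\varphi_{h(t)}(y))$ is a continuous local flow on $S$. The derivative $h'$ lies between two positive constants. The flip sends oriented orbits to oriented orbits, since $F_{h(t)}(y,x)=\iota F_t(x,y)$. An orbit that meets the diagonal $\Delta$ is contained in it.

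Choose $\vep,\delta>0$ such that $(x,\varphi_s(y))\in O$ and $|\tau(x,y)|<\vep$ whenever $x\in K$, $d(x,y)\le\delta$ and $|s|\le\vep$. For such $x,y$ there is exactly one $\theta\in[-\vep,\vep]$ with $\tau(x,\varphi_\theta(y))=0$. The map $\Pi(x,y)=(x,\varphi_\theta(y))\in S$ is continuous and fixes the pairs that are already in $S$. In particular,
\begin{equation}\label{eq:once}
x\in K,\quad|s|\le\vep,\quad(x,\varphi_s(x))\in S\quad\Longrightarrow\quad s=0.
\end{equation}
We are free to decrease $\delta$. We assume that it is an expansiveness constant for $\vep$, that $\delta<d(K,\Sing(\varphi))$, and that the closed $\delta$-neighborhood of $\Lambda$ lies in $\mathcal N$. Write $\rho(x,y)=d(x,y)$ and consider the compact set
\[
N=\{(x,y)\in S:\ x\in K,\ \rho(x,y)\le\delta\}.
\]
The notation $F_I(p)\subset N$ includes the statement that $F_t(p)$ is defined for $t\in I$. By compactness of $N$, the condition $F_{[0,t]}(p)\subset N$ is closed in $(p,t)$. Since $\Lambda$ is attracting,
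\begin{equation}\label{eq:inLambda}
F_{(-\infty,0]}(x,y)\subset N\quad\Longrightarrow\quad y\in\Lambda^*.
\end{equation}

\begin{lemma}\label{lem:iso}
\begin{itemize}
\item[(i)] If $F_\R(p)\subset N$, then $p\in\Delta$.
\item[(ii)] For each $\eta>0$ there is $T$ such that $F_{[-T,T]}(p)\subset N$ implies $\rho(p)<\eta$.
\item[(iii)] There is $r\in(0,\delta)$ such that every orbit segment in $N$ with both endpoints in $\{\rho\le r\}$ lies in $\{\rho<\delta\}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), both coordinates of $p$ are in $\Lambda$ by \eqref{eq:inLambda}. Expansiveness gives $t_0$ with $F_{t_0}(p)=(x',\varphi_s(x'))$ and $|s|\le\vep$, and $s=0$ by \eqref{eq:once}. Item (ii) follows from (i) by compactness.

If (iii) fails, there are segments in $N$ along which $\rho$ reaches $\delta$, at points $p_n$, while $\rho$ tends to zero at their endpoints. We may assume $p_n\to p\notin\Delta$. The orbit of $p$ does not meet $\Delta$, so the times from $p_n$ to both endpoints tend to infinity. This contradicts (ii).
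\end{proof}

\subsection{Stable points}

A point $x\in\Lambda$ is \emph{stable in $\Lambda$} if $\sup_{t\ge0}d(\varphi_t(x),\varphi_t(y))\to0$ as $y\to x$ in $\Lambda$.

\begin{lemma}\label{lem:stable}
Let $x\in\Lambda^*$ be stable in $\Lambda$, and suppose that its forward orbit converges to a singularity $\sigma$. Then its $\alpha$-limit set $\alpha(x)$ contains a singularity.
\end{lemma}

\begin{proof}
Otherwise the closure $K$ of the backward orbit of $x$ is contained in $\Lambda^*$, and we can use Subsection~\ref{sec:pairs}. Let $\eta<d(\sigma,K)$ be an expansiveness constant for $\vep$. Take $\delta\le\eta$ so small that the forward orbit of every $y\in\Lambda\cap\overline B(x,\delta)$ stays $\eta$-close to that of $x$. This has two consequences.
\begin{itemize}
\item[(a)] $\alpha(x)\cap\overline B(x,\delta)=\emptyset$, because $\alpha(x)$ is an invariant subset of $K$.
\item[(b)] If $F_{(-\infty,0]}(x,y)\subset N$, then $y=x$. Indeed $y\in\Lambda$ by \eqref{eq:inLambda}. Extend the reparameterization $h$ by $h(t)=t$ for $t\ge0$, and apply expansiveness and \eqref{eq:once}.
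\end{itemize}

Take $t_n\to\infty$ with $x_n=\varphi_{-t_n}(x)\to z\in\alpha(x)$. Join $x_n$ to $z$ by paths $\gamma_n:[0,1]\to M$ with diameters tending to zero. The set of $s$ for which the segment $F_{[0,t_n]}(\Pi(x_n,\gamma_n(s)))$ is defined and lies in $\{\rho<\delta\}$ is open. It contains $0$, and by (a) it does not contain $1$. A boundary point of this set provides $p_n$ and $s_n\in[0,t_n]$ with
\[
\rho(p_n)\to0,\qquad F_{[0,t_n]}(p_n)\subset N,\qquad\rho(F_{s_n}(p_n))=\delta.
\]
Along a subsequence, $F_{s_n}(p_n)\to p\notin\Delta$ and $t_n-s_n\to T\in[0,\infty]$. As the orbit of $p$ avoids $\Delta$, we have $s_n\to\infty$. If $T=\infty$, then $p$ contradicts Lemma~\ref{lem:iso}(i). If $T<\infty$, then $F_T(p)$ has first coordinate $x$ and contradicts (b).
\end{proof}

\subsection{Cohomology of local unstable sets}\label{sec:smith}

We write $H_c^*$ for sheaf cohomology with compact supports and coefficients in $\Z/2$, on locally compact Hausdorff spaces. It is the reduced \v Cech cohomology of the one-point compactification. A proper map $f$ induces a pull-back $f^*$, an open embedding $j$ induces the extension by zero $j_!$, and pull-back commutes with extension by zero. We need three standard facts; see \cite[Chapters~II and~IV]{Br1} for the first two and \cite[Section~III.7]{Br2} for the third.
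\begin{itemize}
\item[(H1)] (Continuity) If $Y$ is an increasing union of open sets $Y_n$, or a decreasing intersection of closed subsets $Y_n$ of a locally compact space, then $H_c^*(Y)=\varinjlim H_c^*(Y_n)$.
\item[(H2)] (Leray) If every fiber of a continuous map $Y\to Y'$ has $H_c^*=0$, then $H_c^*(Y)=0$.
\item[(H3)] (Smith) If $Y$ is a locally compact subset of a Euclidean space and $H_c^*(Y)=0$, then the fixed point set of any continuous involution of $Y$ has $H_c^*=0$.
\end{itemize}

Until the end of Subsection~\ref{sec:count} we assume that $J\subset\R$ is a compact interval and that $K=A^{-1}(J)$ is compact. We apply Subsection~\ref{sec:pairs} to this invariant set, and we take $r$ from Lemma~\ref{lem:iso}(iii). For $E\subset N$ and $x\in K$, let $E_x$ be the set of pairs in $E$ with first coordinate $x$.

The function $A$ is uniformly continuous near $K$, and $A(x)-A(y)$ is invariant under $F$. So Lemma~\ref{lem:iso}(ii) gives, for every $\eta>0$, a time $T$ such that
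\begin{equation}\label{eq:levels}
y\in\Lambda,\quad F_{[0,T]}(x,y)\subset N\quad\Longrightarrow\quad|A(x)-A(y)|<\eta.
\end{equation}
Consider the compact set
\[
U=\{p\in N:\ F_{(-\infty,0]}(p)\subset N\}.
\]
By \eqref{eq:inLambda} and \eqref{eq:levels}, each $(x,y)\in U$ satisfies $y\in\Lambda^*$ and $A(y)=A(x)$. In particular $y\in K$, and therefore $\iota(U)=U$. By Lemma~\ref{lem:iso}(ii), $\rho\circ F_{-t}\to0$ uniformly on $U$ as $t\to\infty$. Hence $m(p)=\sup_{t\le0}\rho(F_t(p))$ is continuous on $U$. It is also $\iota$-invariant. Put
\[
G=\{p\in U:\ m(p)<r\}.
\]
This set is open in $U$, and it contains $F_{-t}(U)$ for large $t$. For $t\ge0$ the map $F_{-t}:G\to G$ is an open embedding. Indeed, its image consists of the $p\in G$ for which $F_{[0,t]}(p)$ is defined and lies in $\{\rho<r\}$. For the same reason $(p,t)\mapsto(F_{-t}(p),t)$ is an open embedding of $G\times[0,1]$ into itself.

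\begin{lemma}\label{lem:smith}
For each $a\in A(K)$ there are $x\in A^{-1}(a)$ and $\xi\in H_c^*(G_x)$ such that $(F_{-n})_!\,\xi\ne0$ in $H_c^*(G_{\varphi_{-n}(x)})$ for all integers $n\ge0$.
\end{lemma}

\begin{proof}
The set $G^a=\{(x,y)\in G:A(x)=a\}$ is locally compact and $\iota$-invariant. The fixed point set of $\iota$ in it is a copy of $A^{-1}(a)$. This is compact and non-empty, so it has $H_c^0\ne0$. By (H3), $H_c^*(G^a)\ne0$.

The open embedding $(p,t)\mapsto(F_{-t}(p),t)$ of $G^a\times[0,1]$ defines a pointed homotopy on the one-point compactification of $G^a$. It joins the identity to the map that induces $(F_{-1})_!$. Thus $(F_{-1})_!$ is the identity of $H_c^*(G^a)$. Let $W$ be the direct limit of
\[
G^a\xrightarrow{F_{-1}}G^a\xrightarrow{F_{-1}}G^a\longrightarrow\cdots.
\]
It is an increasing union of open copies of $G^a$, so it is locally compact and Hausdorff. By (H1), $H_c^*(W)\cong H_c^*(G^a)\ne0$.

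The maps $(x,y)\mapsto\varphi_n(x)$, defined on the $n$-th copy, fit together to a continuous map $W\to A^{-1}(a)$. By (H2), the fiber over some point $x'$ has $H_c^*\ne0$. By (H1), the cohomology of this fiber is $\varinjlim H_c^*(G_{\varphi_{-n}(x')})$. Any representative $\xi$ of a non-zero element of this limit has the required property.
\end{proof}

\subsection{Extension of the classes to cross-sections}

Let $B=N\cap\{\rho\le r\}$ and $B^\circ=N\cap\{\rho<r\}$. For $x\in K$ write $x_n=\varphi_{-n}(x)$ and
\[
Z_n(x)=\{p\in B_{x_n}:\ F_{[0,n]}(p)\subset N,\ F_n(p)\in B^\circ\}.
\]
By the choice of $r$, this set is open in the compact set $B_{x_n}$. The map $F_n:Z_n(x)\to B^\circ_x$ is proper. If $n$ is so large that $F_{-n}(U)\subset G$, then
\begin{equation}\label{eq:ZU}
Z_n(x)\cap U=F_{-n}(U_x\cap B^\circ),
\end{equation}
and this is an open subset of $G_{x_n}$.

\begin{lemma}\label{lem:extend}
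Let $x\in K$ and $\xi\in H_c^*(G_x)$. For all large $n$ there is $\xi_n\in H_c^*(Z_n(x))$ whose restriction to $Z_n(x)\cap U$, extended by zero to $G_{x_n}$, equals $(F_{-n})_!\,\xi$.
\end{lemma}

\begin{proof}
The sets $C_k=\{p\in B^\circ_x:F_{[-k,0]}(p)\subset N\}$ are closed in $B^\circ_x$ and decrease to $U_x\cap B^\circ$. Extend $\xi$ by zero from $G_x$ to $U_x\cap B^\circ$. By (H1), the result is the restriction of a class $\bar\xi\in H_c^*(C_k)$ for some $k$. For $n\ge k$, the map $F_n$ sends $Z_n(x)$ properly into $C_k$. By \eqref{eq:ZU}, the class $\xi_n=F_n^*\bar\xi$ has the stated property for large $n$.
\end{proof}

\subsection{Bound on the number of levels}\label{sec:count}

\begin{proposition}\label{prop:finite}
If $J$ is a compact interval and $K=A^{-1}(J)$ is compact, then $A(K)$ is finite.
\end{proposition}

\begin{proof}
\emph{Step 1: a finite dimensional space attached to each point.}
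Fix $z\in K$. Let $P\subset M$ be a closed coordinate cube with $z$ in its interior. We take it so small that, for $x\in K\cap P$ and $y\in P$, the pair $\Pi(x,y)$ is defined and lies in $B$, and $(x,y)\in U$ implies $(x,y)\in G$. The sets
\[
L^-=\{y\in\partial P:(z,y)\in U\},\qquad L^+=\{y\in P:F_{[0,\infty)}(\Pi(z,y))\subset N\}
\]
are compact, and they are disjoint by Lemma~\ref{lem:iso}(i). Choose a compact subpolyhedron $Q\subset P$, possibly empty, which is a neighborhood of $L^-$ in $P$ and misses $L^+$. The space $H_c^*(P\setminus Q)=H^*(P,Q)$ is finite dimensional.

By compactness, there are a time $T_0$ and a compact neighborhood $V\subset\operatorname{int}P$ of $z$ in $K$ such that, for all $x\in V$:
\begin{itemize}
\item[(a)] if $y\in\partial P$ and $(x,y)\in U$, then $y\in Q$;
\item[(b)] if $y\in Q$, then $F_{[0,T_0]}(\Pi(x,y))\not\subset N$.
\end{itemize}
Cover $K$ by finitely many of these sets $V$, and let $D$ be the sum of the dimensions of the corresponding spaces $H_c^*(P\setminus Q)$.

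\smallskip
\emph{Step 2: one class for each level.}
Let $a_1,\dots,a_\nu$ be distinct values in $A(K)$. We show that $\nu\le D$. Take $x^i\in A^{-1}(a_i)$ and $\xi^i$ as in Lemma~\ref{lem:smith}, and fix a large integer $n$. Consider one triple $(V,P,Q)$ of the finite family, and let $I=\{i:x^i_n\in V\}$. It suffices to prove that $\#I\le\dim H_c^*(P\setminus Q)$.

For $i\in I$ define
\[
\Omega_i=\{y\in P:\Pi(x^i_n,y)\in Z_n(x^i)\},\qquad Y_i=\{y\in P\setminus Q:(x^i_n,y)\in U\}.
\]
The set $\Omega_i$ is open in $P$, and it misses $Q$ by (b). The map $\Pi(x^i_n,\cdot):\Omega_i\to Z_n(x^i)$ is proper, because it is the restriction of a continuous map $P\to B_{x^i_n}$ to a full preimage. Pull back the class $\xi^i_n$ of Lemma~\ref{lem:extend} and extend it by zero. This gives
\[
\zeta_i\in H_c^*(P\setminus Q).
\]
The set $Y_i$ is closed in $P\setminus Q$, and by (a) it lies in $\operatorname{int}P$. Hence $y\mapsto(x^i_n,y)$ identifies it with an open subset of $G_{x^i_n}$. Restriction followed by extension by zero defines a linear map
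\[
\lambda_i:\ H_c^*(P\setminus Q)\longrightarrow H_c^*(Y_i)\longrightarrow H_c^*(G_{x^i_n}).
\]

\smallskip
\emph{Step 3: linear independence.}
For large $n$ we have $\rho<d(V,M\setminus P)$ on $F_{-n}(U)$. By \eqref{eq:ZU}, every pair in $Z_n(x^i)\cap U$ then has its second coordinate in $P$. Since $\Pi$ fixes the pairs in $U$, the identification above sends $Y_i\cap\Omega_i$ onto $Z_n(x^i)\cap U$. By Lemmas~\ref{lem:extend} and~\ref{lem:smith},
\[
\lambda_i(\zeta_i)=(F_{-n})_!\,\xi^i\ne0.
\]
Now let $j\ne i$ belong to $I$, and suppose that $y\in Y_j\cap\Omega_i$. Then $y\in\Lambda^*$ and $A(y)=a_j$. The pair $\Pi(x^i_n,y)$ stays in $N$ for time $n$, and $A$ takes the values $a_i$ and $a_j$ at its two coordinates. For large $n$ this contradicts \eqref{eq:levels}. So $Y_j\cap\Omega_i=\emptyset$, and $\lambda_j(\zeta_i)=0$.

The classes $\zeta_i$, $i\in I$, are therefore linearly independent, which gives the bound on $\#I$.
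\end{proof}

\subsection{Proof of Theorem~\ref{thm:integrals}}

It remains to control $A$ near the singularities.

\begin{lemma}\label{lem:exit}
Let $\sigma\in\Lambda$ be a singularity. The set $A(W^u_*(\sigma))$ is compact. If $y_n\in\Lambda^*$, $y_n\to\sigma$ and $A(y_n)\to a\notin A(W^u_*(\sigma))$, then $\sup_{t\ge0}d(\varphi_t(y_n),\sigma)\to0$.
\end{lemma}

\begin{proof}
For small $R>0$, let $\Gamma_R$ be the set of points of $\Lambda$ at distance $R$ from $\sigma$ whose backward orbit stays in $\overline B(\sigma,R)$. It is a compact subset of $W^u_*(\sigma)$ that meets every orbit of $W^u_*(\sigma)$. So $A(W^u_*(\sigma))=A(\Gamma_R)$ is compact.

Suppose that infinitely many of the forward orbits of the $y_n$ reach distance $R$ from $\sigma$. The first times at which they do so tend to infinity. The corresponding points accumulate at a point of $\Gamma_R$, where $A$ takes the value $a$. This is a contradiction.
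\end{proof}

Let $E$ be the union of the sets $A(W^u_*(\sigma))$, which is compact. Let $J$ be a compact interval disjoint from $E$. We claim that $K=A^{-1}(J)$ is compact.

If it is not, some sequence in $K$ converges to a singularity $\sigma$. By Lemma~\ref{lem:exit}, the forward orbit of some $x\in K$ stays close to $\sigma$, and hence converges to $\sigma$.

This point $x$ is stable in $\Lambda$. To see it, let $x_n\to x$ in $\Lambda$. Choose $s_n\to\infty$ so slowly that $\sup_{0\le t\le s_n}d(\varphi_t(x_n),\varphi_t(x))\to0$. Lemma~\ref{lem:exit}, applied to $y_n=\varphi_{s_n}(x_n)$, shows that the supremum over $t\ge s_n$ also tends to zero.

By Lemma~\ref{lem:stable}, there are $t_n\to\infty$ such that $y_n=\varphi_{-t_n}(x)$ converges to a singularity. The forward orbits of these points all pass through $x$, and $A(y_n)=A(x)\notin E$. This contradicts Lemma~\ref{lem:exit} and proves the claim.

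By Proposition~\ref{prop:finite}, $A$ takes finitely many values in $J$. Countably many such intervals cover $\R\setminus E$, so $A(\Lambda^*)\setminus E$ is at most countable.

Finally, if $A$ is continuous on $\Lambda$, then it equals $A(\sigma)$ on $W^u_*(\sigma)$. So $A(\Lambda)$ is at most countable, and it is a point when $\Lambda$ is connected.\hfill$\square$

\section{Centralizer of expansive flows}\label{sec:centralizer}

In this section we reduce commuting flows to first integrals on the regular set, examine these near the singularities, and apply Theorem~\ref{thm:integrals}.

\subsection{Reparameterization at regular points}

The next lemma is known \cite{Oka,BRV,BFH}. We include the short proof of the form we need.

\begin{lemma}\label{lem:rep}
Let $\varphi$ be Komuro-expansive in a compact invariant set $\Lambda$.
\begin{itemize}
\item[(i)] If a continuous map $g:\Lambda\to\Lambda$ commutes with $\varphi$ and is close enough to the identity, then $g(x)=\varphi_{A(x)}(x)$ on $\Lambda^*$.
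\item[(ii)] If a flow $\psi$ on $\Lambda$ commutes with $\varphi$, then $\psi_t(x)=\varphi_{A(x)t}(x)$ on $\R\times\Lambda^*$.
\end{itemize}
In both cases $A$ is a bounded continuous first integral on $\Lambda^*$.
\end{lemma}

\begin{proof}
Regular periodic orbits with periods tending to zero would, along a subsequence, shrink to a singularity, and this is excluded by expansiveness. So there is $\vep>0$ such that all periods in $\Lambda^*$ exceed $3\vep$. Let $\delta$ be an expansiveness constant for $\vep$.

If $g$ is $\delta$-close to the identity, then $d(\varphi_t(x),\varphi_t(g(x)))\le\delta$ for all $t$. Hence $g(x)=\varphi_{A(x)}(x)$ with $|A(x)|\le\vep$. For $x\in\Lambda^*$ this number is unique. So $A$ is a first integral, and it is continuous because it is bounded and has a closed graph.

For (ii), apply this to $\psi_s$ with $|s|\le\mu$ and $\mu$ small, obtaining functions $A_s$. By the choice of $\vep$, we have $A_{s+s'}=A_s+A_{s'}$ whenever all three are defined. A bounded additive function on an interval is linear, so $A_s=sA$ with $A=A_\mu/\mu$. The group property extends the formula to all times.
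\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, items (1) and (2)}\label{sec:division}

Let $Y$ belong to the centralizer. By Lemma~\ref{lem:rep}, $Y=AX$ on $M^*$, where $A$ is a bounded continuous first integral. We show that $A$ extends continuously to each singularity $\sigma$.

Near $\sigma$ there are a one-form $\omega$, a function $u$ with $u(\sigma)=0$ and $du(\sigma)\ne0$, and an integer $k\ge1$ such that
\[
\omega(X)=u^k.
\]
If $DX(\sigma)\ne0$, take $k=1$ and let $u=dx_i(X)$ be a component of $X$ with non-zero differential. If $\sigma$ has finite multiplicity, take for $u$ a coordinate function, some power of which lies in the ideal generated by the components of $X$.

In both cases $g=\omega(Y)$ is of class $C^k$, in a $C^k$ chart that has $u$ as first coordinate. Outside $\sigma$ we have $g=Au^k$, so $|g|\le C|u|^k$ for some constant $C$. Thus $\partial_u^jg$ vanishes on $\{u=0\}$ for $j<k$. Taylor's formula with integral remainder gives $g=u^k\tilde A$ with $\tilde A$ continuous. The functions $A$ and $\tilde A$ agree on the dense set $\{u\ne0\}$, so $\tilde A$ is the desired extension.

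By Theorem~\ref{thm:integrals}, $A$ is constant.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:attr}}

Again $Y=AX$ on $\Lambda^*$, where $A$ is a bounded continuous first integral. Let $\sigma\in\Lambda$ be a singularity that is not a sink. Its local unstable manifold is a $C^1$ disc contained in $\Lambda$. The restriction to this disc of some component of $X$ has non-zero differential at $\sigma$. The argument of Subsection~\ref{sec:division}, carried out in the disc with $k=1$, shows that $A$ has a limit at $\sigma$ along the disc. Hence $A$ is constant on $W^u_*(\sigma)$.

By Theorem~\ref{thm:integrals}, $A(\Lambda^*)$ is at most countable. So $A$ is constant on each connected component of $\Lambda^*$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}, item (3)}

The set $M^*$ is dense and connected, as $\dim M\ge2$. By Lemma~\ref{lem:rep}, it suffices to prove that every continuous first integral $A$ on $M^*$ is constant. By Theorem~\ref{thm:integrals}, it is enough to show that each set $A(W^u_*(\sigma))$ is finite.

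Near a saddle the flow is conjugate to $(p,q)\mapsto(e^{tB_s}p,e^{tB_u}q)$, where the first factor contracts and the second expands. For small $p,q\ne0$ and $t\ge0$, the points $(p,e^{-tB_u}q)$ and $(e^{tB_s}p,q)$ lie on the same orbit. Letting $t\to\infty$ gives $A(p,0)=A(0,q)$. So $A$ takes a single value on the regular points of the stable and unstable sets of each saddle. Let $E_0$ be the finite set of these values.

Let $x$ be a regular point in the basin of a sink. It is stable, so by Lemma~\ref{lem:stable} there is a singularity $\sigma'\in\alpha(x)$. Lemma~\ref{lem:exit} gives $A(x)\in A(W^u_*(\sigma'))$, and in particular $\sigma'$ is not a sink. If $\sigma'$ were a source, $x$ would be stable in both time directions. By expansiveness, a neighborhood of $x$ would then lie in the arc $\varphi_{[-1,1]}(x)$, which is impossible when $\dim M\ge2$. Hence $\sigma'$ is a saddle and $A(x)\in E_0$.

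Reversing time, we get $A(W^u_*(\sigma))\subset E_0$ for every source $\sigma$. This completes the proof.\hfill$\square$

\section{An expansive flow with a large centralizer}\label{sec:counter}

We now prove Theorem~\ref{thm:counter}. We lift an irrational flow on the torus to a branched double cover and move one branch point across the flow lines. No regular orbit persists under this motion, so the parameter becomes a first integral compatible with expansiveness. Two such families, with transverse directions, are joined by orbits that drift from one to the other. This use of transversality recalls the quasi-Anosov example of Franks and Robinson \cite{FR}. Finally, the arcs of singularities are collapsed to points.

\subsection{A family of surface flows}

Let $\pi:\Sigma\to\T^2=\R^2/\Z^2$ be a holomorphic double cover branched over two points $b_1,b_2$. The surface $\Sigma$ has genus two. Put $s_i=\pi^{-1}(b_i)$ and fix an area form $\Omega$ on $\Sigma$. Let $\ell_1,\ell_2$ be independent linear forms on $\R^2$ whose kernels have irrational slope, and let $w\in\R^2$ satisfy $\ell_1(w)=\ell_2(w)=1$. Let $\chi:\T^2\to[0,1]$ be smooth, equal to $0$ near $b_1$ and to $1$ near $b_2$.

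Fix $\kappa>0$ so small that, for $0\le c\le\kappa$, the map $g_c(p)=p+c\chi(p)w$ is a diffeomorphism of $\T^2$ that moves points by less than $1/10$. Put $\pi_c=g_c\circ\pi$. Regarding $\ell_j$ as a constant one-form on $\T^2$, define vector fields $V_{j,c}$ on $\Sigma$ by
\[
\Omega(V_{j,c},\cdot)=\pi_c^*\ell_j .
\]
They have the following properties.
\begin{itemize}
\item[(V1)] The zeros of $V_{j,c}$ are $s_1$ and $s_2$, and near them $V_{j,c}$ does not depend on $c$. In a complex coordinate $\zeta$ near $s_i$ we have $\pi=b_i+\zeta^2$. So, for each $j$, there are real linear coordinates $(u,v)$ in which $\ell_j(\pi-b_i)=uv$ and $V_{j,c}$ is a positive multiple of $u\partial_u-v\partial_v$. The deck transformation is $(u,v)\mapsto(-u,-v)$.
\item[(V2)] The map $\pi_c$ sends each regular orbit of $V_{j,c}$ monotonically into a line parallel to $\ker\ell_j$. A half-orbit either converges to $s_1$ or $s_2$, or projects onto a half-line, which is dense in $\T^2$. No regular orbit converges to the same $s_i$ in both time directions, since these lines are not closed.
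\end{itemize}
Fix $R>0$ so small that (V1) holds, and $\chi\circ\pi$ is constant, on the sets $\{|u|,|v|\le2R\}$. We call $\{|u|,|v|\le R\}$ the \emph{box} at $s_i$ for the index $j$.

\begin{lemma}\label{lem:sep}
There is $\eta>0$ with the following property. Let $x(t)$ and $x'(t)$, $t\ge0$, be continuous curves that run monotonically through entire forward orbits of $V_{j,c}$ and $V_{j,c'}$, with $d(x(t),x'(t))<\eta$ for all $t$. Regard $\pi_{c'}(x'(t))-\pi_c(x(t))$ as a short vector of $\R^2$. Then
\[
D=\ell_j\big(\pi_{c'}(x'(t))-\pi_c(x(t))\big)
\]
does not depend on $t$, and the numbers $D_i=D-(c'-c)\chi(b_i)$ satisfy:
\begin{itemize}
\item[(i)] if $x(t)\to s_i$, then $D_i=0$;
\item[(ii)] if $x(t)$ converges to neither $s_1$ nor $s_2$, then $D_1=D_2=0$.
\end{itemize}
The same holds for backward orbits.
\end{lemma}

\begin{proof}
The number $D$ is constant by (V2). Take $\eta$ so small that, when $x(t)$ is in a box, its coordinates $(u,v)$ differ by less than $R/2$ from the coordinates $(u',v')$ of $x'(t)$. In the box at $s_i$ we then have
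\[
u'v'-uv=D_i .
\]
In case (i), both curves eventually remain where (V1) holds. So $u=u'=0$ from then on, and $D_i=0$.

In case (ii), suppose $D_i\ne0$. Consider the points in the interior of the box at $s_i$ where $uv$ lies strictly between $0$ and $-D_i$. They form a non-empty open set, invariant under the deck transformation. By (V2), $x(t)$ visits this set at arbitrarily late times. So there is a complete passage of $x(t)$ through the box during which $uv$ and $u'v'$ have opposite signs. The signs of $u,v,u',v'$ do not change during the passage. At the entrance $|v|=R$, so $vv'>0$. At the exit $|u|=R$, so $uu'>0$. Hence $uv$ and $u'v'$ have the same sign, a contradiction.
\end{proof}

\subsection{The vector field and its centralizer}

In the circle $\R/4\Z$ consider the arcs $I_1=[0,1]$ and $I_2=[2,3]$. Choose smooth functions on this circle as follows:
\begin{itemize}
\item $f\ge0$ vanishes exactly on $I_1\cup I_2$;
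\item $c$ takes values in $[0,\kappa]$, is injective on each $I_j$, and is constant on $[1,2]$ and on $[3,4]$;
\item $\beta_j\ge0$ equals $1$ near $I_j$ and vanishes at distance at least $1/4$ from $I_j$.
\end{itemize}
On $\hat M=\Sigma\times\R/4\Z$, with points $(x,z)$, define
\[
\hat X=f(z)\,\partial_z+\beta_1(z)V_{1,c(z)}+\beta_2(z)V_{2,c(z)}.
\]
The function $c(z)$ is constant along the orbits of $\hat X$. The zero set of $\hat X$ is the union of the four arcs $\{s_i\}\times I_j$.

Each arc is a straight segment in a chart, and can be collapsed by a radial compression towards its midpoint. We get a continuous map $q:\hat M\to M$, where $M$ is a copy of $\Sigma\times\mathbb S^1$, which sends the arcs to four distinct points. It restricts to a diffeomorphism from the complement of the arcs to the complement $M^*$ of these points. We use it to regard $\hat X$ and $z$ as defined on $M^*$.

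Let $(\rho_k)_{k\ge1}$ be a locally finite smooth partition of unity on $M^*$ with compact supports. There are constants $C_{k,m}$, non-decreasing in $m$, such that
\[
\|\rho_k\,a(z)\hat X\|_{C^m(M)}\le C_{k,m}\|a\|_{C^m}\qquad\text{for all }a\in C^\infty(\R/4\Z).
\]
So the series
\[
Y_a=\sum_{k\ge1}\frac{2^{-k}}{1+C_{k,k}}\,\rho_k\,a(z)\hat X
\]
converges in $C^m(M)$ for every $m$. Its sum is a $C^\infty$ vector field on $M$ that vanishes to infinite order at the four points. Let $X$ be the field obtained for $a\equiv1$. On $M^*$ it is a positive multiple of $\hat X$, and $Y_a=a(z)X$.

If $a$ is supported in $I_1$, then $a(z)$ is a first integral, so $Y_a\in\cZ^\infty(X)$. If moreover $a\not\equiv0$, then $a(z)$ has no limit at the point $q(\{s_1\}\times I_1)$. This proves item (2) of Theorem~\ref{thm:counter}.

\subsection{Expansiveness}

Let $\varphi$ be a flow on $M$ with the same oriented orbits as $X$. Suppose that $d(\varphi_t(y),\varphi_{h(t)}(y'))\le\delta$ for all $t$, with $\delta$ small. Lift the two curves to curves $(x(t),z(t))$ and $(x'(t),z'(t))$ in $\hat M$, a singularity being lifted to a constant curve. Each of them runs through an entire orbit of $\hat X$.

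The coordinate $x\in\Sigma$ descends to a continuous map on $M$. So does the class $\bar z$ of $z$ in the circle obtained by collapsing $I_1$ and $I_2$ to two points. Hence $x(t)$ and $x'(t)$ are uniformly close, and so are $\bar z(t)$ and $\bar z'(t)$.

Along an orbit of $\hat X$, either $z$ is a constant in $I_1\cup I_2$, or $z$ crosses one of the two complementary arcs. It follows that either $z$ and $z'$ are constants in the same $I_j$, or they cross the same complementary arc.

\medskip
\noindent\emph{Case 1:} $z$ and $z'$ are constants in $I_j$.

If one of the curves $x,x'$ is constant, equal to $s_i$, then the other is an entire orbit close to $s_i$. It is also equal to $s_i$, and $y=y'$.

Otherwise apply Lemma~\ref{lem:sep} in both time directions. By the last assertion of (V2), we get $D_1=D_2=0$. Thus $D=0$ and $c(z)=c(z')$, so $z=z'$. At some time $t_0$ the point $x(t_0)$ is outside the boxes. There $\pi_{c(z)}$ is injective on a ball of uniform size, and $D=0$ means that $x'(t_0)$ lies on a short orbit segment through $x(t_0)$.

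\medskip
\noindent\emph{Case 2:} $z$ and $z'$ cross the same complementary arc.

We treat the arc $(1,2)$, the other being analogous. The function $c$ has the same value on both orbits. Take $t_0$ with $z(t_0)=3/2$. Then $z'(t_0)$ is close to $3/2$, where $\hat X=f\partial_z$. For $t\ge t_0$ the curves $x,x'$ run through entire forward orbits of $V_{2,c}$, and for $t\le t_0$ through entire backward orbits of $V_{1,c}$. By Lemma~\ref{lem:sep}, both $\ell_1$ and $\ell_2$ vanish on $\pi_c(x'(t_0))-\pi_c(x(t_0))$. So $\pi(x(t_0))=\pi(x'(t_0))$.

Suppose that $x(t_0)\ne x'(t_0)$. These two nearby points are exchanged by the deck transformation, so they are close to some $s_i$ and different from it. Then $\ell_j(\pi-b_i)\ne0$ at them for some $j$. In the corresponding coordinates they are $(u,v)$ and $(-u,-v)$, with $uv\ne0$. If $j=2$, then $x(t)$ reaches $|u|=R$ in forward time while $u'$ keeps the opposite sign. If $j=1$, the same happens with $v$ in backward time. Either way the curves separate, a contradiction.

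Hence $x(t_0)=x'(t_0)$, and the two lifted points are joined by a short orbit segment in the $z$ direction.

\medskip
In both cases, either $y=y'$ is a singularity, or $\varphi_{t_0}(y)$ and $\varphi_{h(t_0)}(y')$ are joined by an orbit segment that stays at a definite distance from the singularities. The diameter of this segment tends to zero with $\delta$. By compactness, so does the time $\varphi$ takes to traverse it. Therefore $\varphi$ is Komuro-expansive, and Theorem~\ref{thm:counter} is proved.\hfill$\square$

\section{Examples and applications}\label{sec:examples}

We close with an application and with examples that delimit the hypotheses.

\begin{example}[Multi-singular hyperbolic attracting sets]
Pacifico, Yang, Yang and Zheng \cite{PYYZ} proved that a $C^1$ flow is Komuro-expansive in each of its multi-singular hyperbolic sets, without assuming transitivity. The singularities in such a set are hyperbolic. So Theorem~\ref{thm:attr} applies to every multi-singular hyperbolic attracting set $\Lambda$, and the $C^1$-centralizer is trivial on $\Lambda$ whenever $\Lambda^*$ is connected and dense in $\Lambda$.
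\end{example}

\begin{example}[A disconnected regular set]\label{ex:eight}
On $\T^2$ let
\[
X=\sin(2\pi x)\,\partial_x+\sqrt2\,\sin(2\pi y)\,\partial_y,\qquad Y=\sin(2\pi x)\,\partial_x .
\]
These vector fields commute. The set $\Lambda=\{x=\frac12\}\cup\{y=\frac12\}$ is connected and attracting. It consists of three hyperbolic non-resonant singularities and four regular orbits, and the flow is Komuro-expansive in it. We have $Y=0$ on the first circle and $Y=X$ on the second. So the constants in Theorem~\ref{thm:attr} do depend on the component. In particular, for proper subsets $\Lambda$, the continuity at the singularities asserted in the main theorem of \cite{BRV} requires a further assumption.
\end{example}

\begin{example}[Sets that are not attracting]\label{ex:sturm}
Consider the sequences in $\{0,1\}^\Z$ in which the numbers of ones in any two blocks of equal length differ by at most one. They form a subshift. The frequency of ones is a continuous invariant function from it onto $[0,1]$, and each level contains exactly one minimal set \cite{MH}. Embed the subshift in a horseshoe and suspend. We obtain a hyperbolic set $\Lambda$ of a smooth flow, with a continuous first integral $A$ onto $[0,1]$.

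Each level of $A$ contains exactly one minimal set, so it is connected. Hence $\Lambda$ is connected. The flow $\varphi_{A(x)t}(x)$ on $\Lambda$ commutes with $\varphi$. Thus Theorem~\ref{thm:integrals} does not extend to arbitrary compact invariant sets, and Oka's theorem cannot be upgraded to triviality on general connected metric spaces.
\end{example}

\begin{example}[Dimensions one and two]
The north--south flow on the circle is Komuro-expansive. Doubling the speed on one of its two regular orbits gives a continuous commuting flow. So Theorem~\ref{thm:main}(3) needs $\dim M\ge2$.

On a closed surface, the singularities of a Komuro-expansive flow are of saddle type, with finitely many separatrices \cite[Theorem~6.2]{Ar1}. By Theorem~\ref{thm:integrals} and Lemma~\ref{lem:rep}, the $C^0$-centralizer is then trivial with no assumption on the singularities. So, apart from the circle, three is the lowest dimension in which Theorem~\ref{thm:counter} can hold.
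\end{example}

Theorem~\ref{thm:main} holds in all dimensions, whereas the construction of Section~\ref{sec:counter} is three-dimensional. We have not been able to answer the following.

\medskip
\noindent\textbf{Question.} Is there a Komuro-expansive flow with non-trivial centralizer on a closed connected manifold of dimension at least four?

\end{document}
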